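% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification 1200
\NoBlackBoxes

\topmatter
\title On the finiteness of complex central configurations \endtitle
\endtopmatter

\document

\head 1. Introduction \endhead

This note concerns the algebraic form of a question of Chazy and Wintner \cite{13}, whose planar case is Smale's sixth problem \cite{11}. Let $m_1,\dots,m_N$ be positive masses with sum $M$, and write $x^2$ for the sum of the squares of the coordinates of $x\in\Bbb C^d$. A {\it complex central configuration\/} in dimension $d$ is a critical point of the multivalued function $U+\frac12\sum m_ix_i^2$, where $U=\sum_{i<j}m_im_j/r_{ij}$ is the Newtonian potential. Explicitly, it consists of points $x_i\in\Bbb C^d$ and non-zero numbers $r_{ij}=r_{ji}$ such that
$$
r_{ij}^2=(x_i-x_j)^2,\qquad x_i=\sum_{j\ne i}m_j\,r_{ij}^{-3}\,(x_i-x_j). \tag 1
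$$
Let $C_d(m)$ be the constructible set of all vectors $r=(r_{ij})_{i<j}$ which occur. A solution is {\it physical\/} if the $x_i$ are real and the $r_{ij}$ positive. The Chazy--Wintner conjecture asserts that only finitely many points of $C_d(m)$ come from physical solutions. For generic masses, this would follow from a positive answer to the next question.

\proclaim{The algebraic finiteness problem} Given $N$ and $d$, is $C_d(m)$ finite for all masses outside a proper algebraic subset?
\endproclaim

Showing that a polynomial system has finitely many complex solutions is the standard way to prove finiteness in this subject. It was used by Moeckel \cite{8} for configurations of dimension $N-2$, by Hampton and Moeckel \cite{5} for four bodies, and by Hampton and Jensen \cite{4} and Albouy and Kaloshin \cite{2} for five bodies in space and in the plane. For $d=2$ and all $N$, a positive answer was conjectured by Jensen and Leykin \cite{6} and has recently been proved by K. Liu and Y. Liu \cite{7}. To reach {\it all\/} positive masses one must also use some property of physical solutions. Thus Tomar's theorem on six bodies in the plane \cite{12} discards complex solutions unless $U$ is real and
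$$
U>M^{-1/3}\sum_{i<j}m_im_j . \tag 2
$$
By H\"older's inequality, (2) holds for every physical solution other than the regular simplex.

In the opposite direction, Roberts \cite{10} found a curve of central configurations with one negative mass. Albouy and Kaloshin \cite{2} turned it into a curve of complex solutions with positive masses by changing the signs of some distances (Example 1.5). These curves exist only for special masses.

We shall show that the answer to the algebraic finiteness problem is negative whenever $N$ and $d$ are large. In fact, finiteness then fails for {\it every\/} choice of positive masses, even under the condition (2). As in \cite{10} and \cite{2}, forces of opposite sign are made to cancel. To make the cancellation independent of the masses we combine the classical Kelvin transformation with the matrix form of the equations due to Albouy and Chenciner \cite{1}. The required matrices are built from the Hamming distance on $\Bbb F_3^w$.

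\medpagebreak

Our solutions contain a set of bodies which acts on all the others as a single point mass. Let $I$ be a set of bodies and $\lambda\in\Bbb C$. A {\it cluster on $I$ with multiplier $\lambda$\/} consists of vectors $\xi_i\in\Bbb C^{d'}$ and non-zero numbers $r_{ij}=r_{ji}$, for $i,j\in I$, such that
$$
\xi_i^2=0,\quad \sum_{i\in I}m_i\xi_i=0,\quad r_{ij}^2=(\xi_i-\xi_j)^2,\quad
\sum_{j\ne i}m_j\,r_{ij}^{-3}(\xi_i-\xi_j)=\lambda\,\xi_i. \tag 3
$$
The following elementary fact is checked in Section 2.

\proclaim{Proposition 1.1} Replace the bodies of $I$ by one body of mass $\sum_{i\in I}m_i$. Take a physical solution in $\Bbb R^{d''}$ for the new masses, with the merged body at $q_0$ and the others at $q_k$, $k\notin I$. Put $\lambda=1-\sum_{k\notin I}m_k|q_0-q_k|^{-3}$. Then every cluster on $I$ with multiplier $\lambda$ extends to a solution of (1) for the original masses in dimension $d'+d''$. Its potential equals that of the physical solution.
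\endproclaim

Our main result comes from constructing large families of clusters.

\proclaim{Theorem 1.2} There are absolute constants $N_0$ and $\delta>0$ with the following property. If $N\ge N_0$ and $d\ge N_0$, then for all positive masses $m_1,\dots,m_N$,
$$
\dim C_d(m)\ge\delta\,\min(N,d)^2 .
$$
Moreover, $C_d(m)$ contains a constructible subset of at least this dimension on which $U$ is a real constant satisfying (2).
\endproclaim

\remark{Remark 1.3} The complex masses for which $C_d(m)$ is infinite form a constructible set. By the theorem it contains the positive orthant, hence a non-empty Zariski open set. So generic finiteness fails in the fixed dimension $d=N_0$ for all $N\ge N_0$. For $d\ge N$ the lower bound has the largest possible order, since there are only $\binom N2$ distances.
\endremark

\remark{Remark 1.4} The equations (1) imply $\sum m_ix_i=0$, and therefore $\sum_{k\ne i}m_k(r_{ik}^{-3}-M^{-1})(x_i-x_k)=0$. Taking the scalar product with $x_i-x_j$ gives
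$$
\sum_{k\ne i}m_k\,(r_{ik}^{-3}-M^{-1})\,(r_{ik}^2+r_{ij}^2-r_{jk}^2)=0\qquad(i\ne j),
$$
where $r_{jj}=0$. These are the Albouy--Chenciner equations \cite{1} in their non-symmetrized form. For $N\ge N_0$ and all positive masses, their set of solutions with non-zero distances thus has dimension at least $\delta N^2$.
\endremark

\medpagebreak

The theorem does not decide the Chazy--Wintner conjecture itself. By (3) one has $\sum_{i,j\in I}m_im_jr_{ij}^2=0$, so none of our solutions is physical. What it shows is that a proof of the conjecture in all dimensions, even for generic masses, must use more about physical solutions than the equations (1), the reality of $U$ and the bound (2). Our value of $N_0$ is explicit but enormous, and the algebraic problem for $d=3$ remains open.

\subhead Example 1.5\endsubhead Here is the curve of \cite{10} and \cite{2}. Place four unit masses at $(\pm a,0)$, $(0,\pm b)$ and a mass $1/4$ at the origin. Take the four distances to the origin negative and the other six positive. On each vertex of the rhombus, the force of the central body cancels that of the opposite vertex. Hence (1) holds whenever $a^2+b^2=2^{2/3}$. This cancellation depends on the exact values of the masses, and our task is to remove that dependence.

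\head 2. A few preliminary reductions \endhead

We first prove Proposition 1.1. Put $x_i=(q_0,\xi_i)$ for $i\in I$ and $x_k=(q_k,0)$ for $k\notin I$. Since $\xi_i^2=0$, we may take $r_{ik}=|q_0-q_k|$. The first $d''$ components of the force equations in (1) are those of the physical solution. For $i\in I$ the remaining components read $\xi_i=\lambda\xi_i+(1-\lambda)\xi_i$. For $k\notin I$ they read $0=-|q_0-q_k|^{-3}\sum m_i\xi_i$. Thus (1) holds. Finally, pairing the $i$-th equation with $m_ix_i$ and summing shows that $U=\sum m_ix_i^2$ for every solution, and the $\xi_i$ contribute nothing to this sum.

\medpagebreak

Next we express the existence of a cluster in terms of matrices. Powers of vectors are always taken entry by entry. We write $\langle a,b\rangle=\sum a_ib_i$, without complex conjugation. A {\it hollow matrix\/} is a complex symmetric matrix $P$ whose diagonal entries are zero and whose other entries are non-zero. With it we associate the hollow matrices $\Omega$ and $S$ given by
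$$
\Omega_{ij}=P_{ij}^3,\qquad S_{ij}=P_{ij}^{-2}\qquad(i\ne j).
$$
The letter $m$ denotes the vector of masses of whichever set of bodies is under consideration.

\proclaim{Lemma 2.1} Let $P$ be a hollow matrix indexed by $I$ such that
$$
\Omega S=0,\qquad S\,m^3=0,\qquad \Omega\,m^{-2}=\lambda\,m^3. \tag 4
$$
Then there is a cluster on $I$ with multiplier $\lambda$, in dimension $d'\le|I|$, whose distances are $r_{ij}=m_im_j/P_{ij}$.
\endproclaim

\demo{Proof} Let $d'$ be the rank of $S$. Since $S$ is complex symmetric, there are vectors $Y_i$ spanning $\Bbb C^{d'}$ with $\langle Y_i,Y_j\rangle=-S_{ij}/2$. Because they span, $Sv=0$ implies $\sum v_jY_j=0$. Hence $\sum_jm_j^3Y_j=0$, and $\sum_j\Omega_{ij}Y_j=0$ for every $i$.

Put $\xi_i=m_i^2Y_i$. Then $\xi_i^2=0$, $\sum m_i\xi_i=0$ and $(\xi_i-\xi_j)^2=m_i^2m_j^2S_{ij}=r_{ij}^2$. Moreover
$$
\sum_{j\ne i}m_jr_{ij}^{-3}(\xi_i-\xi_j)
=m_i^{-3}\Bigl((\Omega m^{-2})_i\,\xi_i-\sum_j\Omega_{ij}Y_j\Bigr)=\lambda\,\xi_i .
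$$
\enddemo

The equation $\Omega S=0$ does not involve the masses. They enter only through the two vector equations in (4).

\head 3. Assembling a cluster from blocks\\ (Proof of Theorem 1.2) \endhead

A {\it block with $p$ terminals\/} is a non-empty set $A$ of bodies, together with a hollow matrix $P_A$ and vectors $a_1,\dots,a_p\in(\Bbb C^*)^A$, subject to the following conditions. Here $\Omega_A$ and $S_A$ are the matrices associated with $P_A$.
\roster
\item"(a)" $\Omega_AS_A=0$, and for all $\mu,\nu$ one has $\Omega_Aa_\nu^{-2}=0$, $S_Aa_\nu^3=0$ and $\langle a_\mu^3,a_\nu^{-2}\rangle=0$.
\item"(b)" The vectors $m^3$ and $\Omega_Am^{-2}$ lie in the span of $a_1^3,\dots,a_p^3$.
\item"(c)" $\langle a_1^3,m^{-2}\rangle=1$.
\endroster

\proclaim{Theorem 3.1} There are integers $p$ and $n_0$ such that any $n_0$ bodies with positive masses contain a block with $p$ terminals.
\endproclaim

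We prove this in Section 4. Granting it, we now join blocks together.

\proclaim{Proposition 3.2} Let $I$ be the disjoint union of $G\ge8p+4$ blocks with $p$ terminals, and let $\lambda\in\Bbb C$. Then the hollow matrices on $I$ satisfying (4) form a set of dimension at least $G^2/8$.
\endproclaim

\demo{Proof} Index the blocks by $\Bbb Z/G$. For distinct blocks $A,B$ we select a terminal $a_{AB}$ of $A$. If $B=A+2\nu-1$ or $B=A+2\nu$ with $1\le\nu\le p$, we take the $\nu$-th terminal. Otherwise we take the first. Given non-zero numbers $\rho_{AB}=\rho_{BA}$, define a hollow matrix on $I$ by
$$
P_{AA}=P_A,\qquad P_{AB}=\rho_{AB}\,a_{AB}\,a_{BA}^{\,T}\quad(A\ne B).
$$
For $A\ne B$ we then have
$$
\Omega_{AB}=\rho_{AB}^3\,a_{AB}^3\,(a_{BA}^3)^T,\qquad
S_{AB}=\rho_{AB}^{-2}\,a_{AB}^{-2}\,(a_{BA}^{-2})^T .
$$

Every product $\Omega_{AB}S_{BC}$ vanishes. Indeed, according as $A$ and $C$ are equal to $B$ or not, this is one of the four conditions (a) for the block $B$. Hence $\Omega S=0$. By (a), each $S_{AB}$ annihilates the cubes of the terminals of $B$. By (b) it therefore annihilates $m^3$, so $Sm^3=0$.

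It remains to satisfy the last equation in (4). This is linear in the numbers $z_{AB}=\rho_{AB}^3$. On the block $A$ it reads
$$
\sum_{B\ne A}z_{AB}\,\langle a_{BA}^3,m^{-2}\rangle\,a_{AB}^3=\lambda m^3-\Omega_Am^{-2}. \tag 5
$$
By (b), the right side equals $\sum_\nu\gamma_{A,\nu}a_\nu^3$ for some numbers $\gamma_{A,\nu}$. For all $A$ and $\nu$, fix non-zero values of $z_{A,A+2\nu-1}$ and $z_{A,A+2\nu}$ with sum $\gamma_{A,\nu}$. Since $G>4p$, no unordered pair is assigned twice. Also, for $B=A+1,\dots,A+2p$ the vector $a_{BA}$ is the first terminal of $B$. By (c), these $2p$ terms add up to the right side of (5).

All the other terms on the left of (5) are multiples of $a_1^3$. Write $A\sim B$ if $B-A\notin\{0,\pm1,\dots,\pm2p\}$. For such a pair both $a_{AB}$ and $a_{BA}$ are first terminals. Thus (5) reduces to
$$
\sum_{B\sim A}z_{AB}=\kappa_A\qquad(A\in\Bbb Z/G), \tag 6
$$
where the $\kappa_A$ depend only on the choices already made.

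The graph $\sim$ is regular of degree $G-1-4p\ge G/2+1$, so any two vertices have at least two common neighbours. Hence every vertex lies on a triangle and every edge lies on a cycle of length four. The weights $\frac12,\frac12,-\frac12$ on a triangle give a unit vector on the left of (6). So (6) is solvable, and its solutions form an affine space of dimension
$$
\tfrac12G(G-1-4p)-G\ \ge\ \tfrac14G^2-\tfrac12G\ \ge\ \tfrac18G^2 .
$$
The weights $1,-1,1,-1$ on a cycle of length four solve the homogeneous system. Therefore no $z_{AB}$ vanishes identically on this affine space. On a non-empty open subset of it we may choose non-zero cube roots $\rho_{AB}$, and the resulting matrix $P$ determines $z$.
\enddemo

We can now prove Theorem 1.2, with $N_0=7n_0(8p+4)$ and $\delta=\frac18(14n_0)^{-2}$. Multiplying the masses by $t>0$ and all lengths by $t^{1/3}$ preserves (1) and (2), so we may assume $M=1$. Put
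$$
G=\lfloor\min(N,d)/(7n_0)\rfloor\ge8p+4 .
$$
Divide the $Gn_0$ lightest bodies into $G$ sets of size $n_0$. Choose a block in each by Theorem 3.1, and let $I$ be the union of these blocks. Then $|I|\le d-1$, and the number $N'$ of bodies outside $I$ is at least $6Gn_0$.

Merge the bodies of $I$ and take a collinear physical solution for the merged masses. One exists for any positive masses by Moulton's theorem \cite{9}. Let $\lambda$ be the multiplier in Proposition 1.1. Proposition 3.2 and Lemma 2.1 give a family of clusters with this multiplier. Their distances determine $P$. By Proposition 1.1 we obtain a constructible subset of $C_d(m)$ of dimension at least $G^2/8\ge\delta\min(N,d)^2$. On it, $U$ equals the potential of the collinear solution.

To check (2), put $\phi(r)=r^{-1}+r^2/2$. For $r>0$ one has $\phi(r)\ge\frac32$, and $\phi(r)\ge\frac32+\frac18$ unless $\frac23<r<\frac43$. The collinear solution has total mass one and centre of mass zero, and its potential equals its moment of inertia. Hence
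$$
\tfrac32\,U=\sum m_km_l\,\phi(r_{kl}),
$$
the sum being over the pairs of bodies of the merged system.

Let $m_*$ be the largest mass in $I$. There are $s=6Gn_0$ bodies outside $I$ with mass at least $m_*$. Three collinear points cannot have all their distances in $(\frac23,\frac43)$, and a triangle-free graph on $s$ vertices has at most $s^2/4$ edges (Mantel's theorem). So at least $s(s-2)/4$ pairs of these bodies have their distance outside this interval. The pairs inside $I$ contribute less than $\frac12|I|^2m_*^2$ to $\sum_{i<j}m_im_j$. Therefore
$$
\tfrac32\Bigl(U-\sum_{i<j}m_im_j\Bigr)>\Bigl(\frac{s(s-2)}{32}-\frac34|I|^2\Bigr)m_*^2\ge0,
$$
because $s\ge6|I|$. This is (2).

\head 4. Construction of a block\\ (Proof of Theorem 3.1) \endhead

We need two lemmas. The first supplies the cancellations.

Put $k=72$, $w=12k^2$ and $X=\Bbb F_3^w$. For $g\in X$ let $|g|$ be the number of non-zero coordinates. Let $E\subset\Bbb C^X$ be the space of functions of the form $\psi_1(g_1)+\dots+\psi_w(g_w)$, and let $E^\perp$ be its orthogonal complement. Both spaces are invariant under translations, and $E$ contains the constants and all the functions $g\mapsto|g-g'|$. Write $n=3^w$ and $e=\dim E=2w+1$.

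\proclaim{Lemma 4.1} (i) For $\sigma=0,1,2$ there is a real function $f_\sigma\in E^\perp$ with $f_\sigma(-g)=f_\sigma(g)$, such that $f_0(0)=0$ and
$$
f_\sigma(g)=\pm(\sigma+|g|)^{-3/2}\qquad\text{whenever }\sigma+|g|>0 .
$$
(ii) There are nowhere vanishing functions $v_1=1,v_2,\dots,v_n$ on $X$ with $v_\beta^{-2}\in E$, such that $v_1^3,\dots,v_n^3$ is a basis of $\Bbb C^X$ and $v_{e+1}^3,\dots,v_n^3$ is a basis of $E^\perp$.
\endproclaim

\demo{Proof} (i) For $R\subset\{1,\dots,w\}$ let $X_R$ be the set of the $2^{|R|}$ points with support $R$. We must choose signs which are invariant under $g\mapsto-g$. Let $n_R$ be the sum of the signs on $X_R$. For $|R|\le1$ we take all signs positive, so $n_R=2^{|R|}$. For $|R|\ge2$ the set $X_R$ consists of an even number of pairs $\pm g$. Thus $n_R$ can be any multiple of $4$ with $|n_R|\le2^{|R|}$.

Let $[R]\in\Bbb R^{1+w}$ have first coordinate $1$, followed by the indicator vector of $R$. An even function has equal sums over $\{g_a=1\}$ and $\{g_a=-1\}$. So $f_\sigma\in E^\perp$ if and only if
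$$
\sum_R n_R\,(\sigma+|R|)^{-3/2}\,[R]=0, \tag 7
$$
where the term $R=\emptyset$ is omitted for $\sigma=0$. We shall cancel each term with $|R|\le1$ separately.

Fix $R_0$ with $j=|R_0|\le1$ and $s=\sigma+j\ge1$. Put $t_1=sk^2-\sigma$ and $t_2=4sk^2-\sigma$. As $s\le3$, we have $t_2\le w$. Choose a set $B\supset R_0$ with $t_2$ elements and arrange $B\setminus R_0$ on a circle. There are $t_2-j$ arcs $D$ of $t_1-j$ consecutive elements, and each element lies on $t_1-j$ of them. Hence
$$
\sum_D\,[R_0\cup D]-(t_1-j)\,[B]=(t_2-t_1)\,[R_0]=3sk^2\,[R_0]. \tag 8
$$
Let $\ell=2^jk/(3s)$. Its possible values are $12$, $16$, $24$ and $48$, all multiples of $4$. Assign the number $-\ell$ to each set $R_0\cup D$ and the number $8(t_1-j)\ell$ to $B$. Since $\sigma+t_1=sk^2$ and $\sigma+t_2=4sk^2$, the identity (8) shows that these numbers contribute
$$
-\ell\,(sk^2)^{-3/2}\cdot3sk^2\,[R_0]=-2^js^{-3/2}\,[R_0]
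$$
to (7). This cancels the term of $R_0$.

For $|R|\ge2$ let $n_R$ be the sum of all the numbers assigned to $R$ as $R_0$ varies. It is a multiple of $4$, and $|n_R|\le384\,w(w+1)<2^{41}$. It vanishes unless $|R|\ge k^2-2$. So these values can be realized by signs, and (7) holds.

(ii) Let $R=\{a,b\}$. Since $n_R=0$, the signs of $f_1$ on $X_R$ are $\pm g_ag_b$, where we regard the non-zero elements of $\Bbb F_3$ as $\pm1$. Reversing these four signs gives another function with all the properties of $f_1$. The difference of the two is a non-zero multiple of the function $\chi_{ab}$ which equals $g_ag_b$ on $X_R$ and zero elsewhere.

Any two distinct elements of $\Bbb F_3$ are of the form $x\pm1$. So a function orthogonal to all translates of all the $\chi_{ab}$ has vanishing mixed second differences, and hence lies in $E$. Consequently $E^\perp$ is spanned by the translates of $f_1$ and of its modifications. The real cube root $v$ of such a translate satisfies $v^{-2}(g)=1+|g-g'|$ for some $g'$, so $v^{-2}\in E$. Choose $v_{e+1},\dots,v_n$ among these cube roots.

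Finally, the functions with values $\pm1$ span $\Bbb C^X$, and they satisfy $v^3=v$ and $v^{-2}=1$. Since $1\notin E^\perp$, we can complete the basis with $v_1=1$ and other such functions.
\enddemo

The second lemma is a variant of the standard argument by which irreducible subvarieties generate an algebraic group in finitely many steps \cite{3: Proposition 2.2}.

\proclaim{Lemma 4.2} Let $\varepsilon\in\Bbb C^h$ be non-zero and let $K=2h^2+1$. Let $\Gamma_1,\dots,\Gamma_K$ be irreducible constructible subsets of $\Bbb C^h$, and assume that the affine span of each contains $0$ and $\varepsilon$. Then $\varepsilon\in\sum_{b\in J}\Gamma_b$ for some non-empty $J\subset\{1,\dots,K\}$.
\endproclaim

\demo{Proof} For a set $J$ of indices let $\Sigma_J$ be the Zariski closure of $\sum_{b\in J}\Gamma_b$, with $\Sigma_\emptyset=\{0\}$. It is irreducible. Suppose $b\notin J$ and $\dim\Sigma_{J\cup\{b\}}=\dim\Sigma_J$. Then $\Sigma_J+x=\Sigma_{J\cup\{b\}}$ for every $x\in\Gamma_b$. So $\Sigma_J$ is invariant under translation by differences of points of $\Gamma_b$. Its stabilizer is a Zariski closed subgroup of $\Bbb C^h$, that is, a linear subspace. By hypothesis, it therefore contains the linear span of $\Gamma_b$.

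Put $R_1=\{1,\dots,K\}$. Given $R_i$, build $J_i\subset R_i$ by starting from the empty set and adding indices for as long as this increases $\dim\Sigma_{J_i}$. Then $|J_i|\le h$. Put $R_{i+1}=R_i\setminus J_i$, and let $W_i$ be the linear span of all $\Gamma_b$ with $b\in R_i$. By the previous paragraph, $\Sigma_{J_i}$ is a subset of $W_i$ invariant under $W_{i+1}$.

The sets $R_1,\dots,R_{2h+1}$ are non-empty, so $W_1\supset\dots\supset W_{2h+1}\ni\varepsilon$. These $2h+1$ spaces have dimensions between $1$ and $h$. Hence $W_i=W_{i+1}=W_{i+2}=W$ for some $i$, and then $\Sigma_{J_i}=\Sigma_{J_{i+1}}=W$. The constructible sets $\sum_{b\in J_i}\Gamma_b$ and $\varepsilon-\sum_{b\in J_{i+1}}\Gamma_b$ are both dense in $W$, so they meet. Take $J=J_i\cup J_{i+1}$.
\enddemo

We now prove Theorem 3.1, with
$$
L=2e+1,\quad p=4n-2e,\quad h=p^2+1,\quad K=2h^2+1,\quad n_0=KL^2n .
$$

\smallpagebreak

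\noindent{\it Step 1. Grids.} Take $K$ square grids, each with $L\times L$ cells. Label the $n_0$ bodies by pairs $(\alpha,g)$, where $\alpha$ is a cell and $g\in X$. Let $m_\alpha\in\Bbb C^X$ be the vector of masses in the cell $\alpha$. Put $\sigma(\alpha,\alpha')=0$ if $\alpha=\alpha'$, put $\sigma(\alpha,\alpha')=1$ for distinct cells in the same row or column of the same grid, and put $\sigma(\alpha,\alpha')=2$ otherwise. Thus
$$
\sigma(\,\cdot\,,\alpha')=2-1_{\text{row of }\alpha'}-1_{\text{column of }\alpha'} . \tag 9
$$

Define functions $t_\beta$ and $c$ on the cells by
$$
m_\alpha^3=\sum_{\beta=1}^nt_\beta(\alpha)\,v_\beta^3,\qquad c(\alpha)=\langle m_\alpha^3,1\rangle>0 .
$$
Since $\langle v_\beta^3,1\rangle=0$ for $\beta>e$, the function $c$ is a linear combination of $t_1,\dots,t_e$.

On each grid choose a function $\zeta$, not identically zero, such that $\zeta t_1,\dots,\zeta t_e$ have sum zero along every row and every column. This is possible because there are $2Le<L^2$ linear conditions. Let $Q_b$ be the support of $\zeta$ in the $b$-th grid, and discard all other cells. On the remaining cells choose $\eta$ with $\eta^{-2}=\zeta$. For $\alpha\in Q_b$ define numbers $t'_\beta(\alpha)$ by
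$$
\eta(\alpha)^3\sum_{\alpha'\in Q_b}\eta(\alpha')^3\,\bigl(f_{\sigma(\alpha,\alpha')}-f_2\bigr)*m_{\alpha'}^{-2}
=\sum_{\beta>e}t'_\beta(\alpha)\,v_\beta^3 . \tag 10
$$
Here $*$ is convolution on $X$. The left side is a combination of translates of the $f_\sigma$, so it does lie in $E^\perp$.

Let $(\tau_\nu,\beta_\nu)$, $\nu=1,\dots,p$, be a list of the following pairs, each consisting of a function on the cells and an index:
$$
(0,\beta),\ (t_\beta,\beta)\quad\text{for }1\le\beta\le n;\qquad
(t'_\beta,\beta),\ (\eta^3,\beta)\quad\text{for }e<\beta\le n .
$$
We put the pair $(0,1)$ first.

\smallpagebreak

\noindent{\it Step 2. Choice of parameters.} On each grid we look for a number $\theta_b$ and nowhere vanishing functions $\varphi_1,\dots,\varphi_p$ on $Q_b$ with
$$
\varphi_\nu^3=\tau_\nu+\theta_b^3\,c . \tag 11
$$
For large $|\theta_b|$ the binomial series gives the holomorphic solution
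$$
\varphi_\nu=\theta_b\,c^{1/3}\bigl(1+\theta_b^{-3}\tau_\nu/c\bigr)^{1/3}. \tag 12
$$
Let $Z_b$ be the Zariski closure of its graph in $\Bbb C\times(\Bbb C^*)^{p|Q_b|}$. It is irreducible, because the graph is a connected complex manifold, and (11) holds on it. Let $\Gamma_b\subset\Bbb C^h$ be the image of $Z_b$ under the map whose components are
$$
\sum_{\alpha\in Q_b}\varphi_\mu(\alpha)^3\varphi_\nu(\alpha)^{-2}\quad(1\le\mu,\nu\le p)
\qquad\text{and}\qquad
\theta_b^3\sum_{\alpha\in Q_b}c(\alpha)\,\langle m_\alpha^{-2},1\rangle .
$$

Along (12), the first $p^2$ components are Laurent series in $\theta_b$ in which every exponent is congruent to $1$ modulo $3$. The last component is a positive multiple of $\theta_b^3$. So an affine function vanishing on $\Gamma_b$ has no constant term and does not involve the last coordinate. In other words, the affine span of $\Gamma_b$ contains $0$ and $\varepsilon=(0,\dots,0,1)$.

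By Lemma 4.2 there are a non-empty set $J$ and points of $Z_b$, $b\in J$, whose images add up to $\varepsilon$. With $Q=\bigcup_{b\in J}Q_b$, we obtain nowhere vanishing functions $\varphi_\nu$ on $Q$ which satisfy (11) on each $Q_b$, and for which
$$
\sum_{\alpha\in Q}\varphi_\mu(\alpha)^3\varphi_\nu(\alpha)^{-2}=0,\qquad
\sum_{\alpha\in Q}\varphi_1(\alpha)^3\,\langle m_\alpha^{-2},1\rangle=1 . \tag 13
$$

\smallpagebreak

\noindent{\it Step 3. The block.} Let $A=Q\times X$. Using real cube roots of the $f_\sigma$, define
$$
\align
P_A\bigl((\alpha,g),(\alpha',g')\bigr)&=\eta(\alpha)\,\eta(\alpha')\,f_{\sigma(\alpha,\alpha')}(g-g')^{1/3},\\
a_\nu(\alpha,g)&=\varphi_\nu(\alpha)\,v_{\beta_\nu}(g).
\endalign
$$
The matrix $P_A$ is hollow. The entries of $\Omega_A$ and $S_A$, including the diagonal ones, are respectively
$$
\eta(\alpha)^3\eta(\alpha')^3f_{\sigma(\alpha,\alpha')}(g-g')
\qquad\text{and}\qquad
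\zeta(\alpha)\zeta(\alpha')\bigl(\sigma(\alpha,\alpha')+|g-g'|\bigr).
$$

We check (a). By Lemma 4.1(i), $\Omega_A$ annihilates every vector whose restriction to each cell lies in $E$. The columns of $S_A$ and the vectors $a_\nu^{-2}$ are of this kind, so $\Omega_AS_A=0$ and $\Omega_Aa_\nu^{-2}=0$.

If $\beta_\nu>e$, the restriction of $a_\nu^3$ to each cell lies in $E^\perp$, so $S_Aa_\nu^3=0$. If $\beta_\nu\le e$, then by (11) the function $\varphi_\nu^3$ is on each grid a linear combination of $t_1,\dots,t_e$. Hence $\zeta\varphi_\nu^3$ has sum zero along every row and column. By (9) it is orthogonal to the constants and to every $\sigma(\,\cdot\,,\alpha')$. This again gives $S_Aa_\nu^3=0$. Lastly, $\langle a_\mu^3,a_\nu^{-2}\rangle$ is a multiple of the first sum in (13), so it vanishes.

For (b), subtract from $a_\nu^3$ the cube of the terminal belonging to the pair $(0,\beta_\nu)$. By (11) the result is $\tau_\nu\otimes v_{\beta_\nu}^3$. So the span of the cubes contains $m^3=\sum_\beta t_\beta\otimes v_\beta^3$. It also contains $t'_\beta\otimes v_\beta^3$ for $\beta>e$, and $\eta^3\otimes\psi$ for every $\psi\in E^\perp$. Since $\sigma=2$ for cells of different grids, (10) gives
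$$
\Omega_Am^{-2}=\sum_{\beta>e}t'_\beta\otimes v_\beta^3
+\eta^3\otimes\Bigl(f_2*\sum_{\alpha'\in Q}\eta(\alpha')^3m_{\alpha'}^{-2}\Bigr).
$$
The function in parentheses lies in $E^\perp$, which proves (b).

Condition (c) is the second equation in (13), since $v_1=1$. This proves Theorem 3.1, and with it Theorem 1.2.

\head 5. Two variants \endhead

\subhead 5.1\endsubhead The collinear solution served only to keep the dimension small and to obtain (2). The set $I$ was chosen independently of $\lambda$, and Proposition 3.2 holds for every $\lambda$. Hence {\it every\/} physical solution for the merged masses gives a family of complex solutions of dimension at least $G^2/8$ with the same potential, in a space of at most $|I|$ further dimensions. The value $\lambda=0$ is allowed. It gives families of complex equilibria of the bodies of $I$, in which the total force on each body vanishes.

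\subhead 5.2\endsubhead The dimension bound also holds for the potential $r^{-a}$, where $a$ is any odd positive integer, with constants depending on $a$. Put $b=a+2$ and replace $r_{ij}^{-3}$ by $r_{ij}^{-b}$ in (1), (3) and Proposition 1.1. The proof needs the following changes.

Cubes and cube roots become $b$-th powers and $b$-th roots throughout. The vectors $m^3$ and $m^{-2}$ become $m^{b/a}$ and $m^{-2/a}$. In Lemma 2.1 one takes $r_{ij}=(m_im_j)^{1/a}/P_{ij}$ and $\xi_i=m_i^{2/a}Y_i$.

In Lemma 4.1 the exponent $-3/2$ becomes $-b/2$. One takes $\ell=2^jk^a/(3s)$ and assigns $2^b(t_1-j)\ell$ to $B$. The numbers $n_R$ are then bounded by a polynomial in $k$, and they vanish for $2\le|R|<k^2-2$. So any sufficiently large multiple $k$ of $72$ will do.

In Step 2 the exponents of the first $p^2$ components are congruent to $-2$ modulo $b$, and so differ from $0$ and $b$. Finally, a collinear physical solution is obtained by minimizing $\sum m_im_j/(a\,r_{ij}^a)+\frac12\sum m_ix_i^2$ over configurations on a line.

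\Refs

\ref\no 1 \by A. Albouy and A. Chenciner \paper Le probl\`eme des $n$ corps et les distances mutuelles \jour Invent. Math. \vol 131 \yr 1998 \pages 151--184 \endref

\ref\no 2 \by A. Albouy and V. Kaloshin \paper Finiteness of central configurations of five bodies in the plane \jour Ann. of Math. \vol 176 \yr 2012 \pages 535--588 \endref

\ref\no 3 \by A. Borel \book Linear algebraic groups \bookinfo second edition \publ Springer \yr 1991 \endref

\ref\no 4 \by M. Hampton and A. Jensen \paper Finiteness of spatial central configurations in the five-body problem \jour Celestial Mech. Dynam. Astronom. \vol 109 \yr 2011 \pages 321--332 \endref

\ref\no 5 \by M. Hampton and R. Moeckel \paper Finiteness of relative equilibria of the four-body problem \jour Invent. Math. \vol 163 \yr 2006 \pages 289--312 \endref

\ref\no 6 \by A. Jensen and A. Leykin \paper Smale's 6th problem for generic masses \paperinfo arXiv:2301.02305 \endref

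\ref\no 7 \by K. Liu and Y. Liu \paper Generic finiteness of planar central configurations in the Newtonian $N$-body problem \paperinfo arXiv:2612.21783 \endref

\ref\no 8 \by R. Moeckel \paper Generic finiteness for Dziobek configurations \jour Trans. Amer. Math. Soc. \vol 353 \yr 2001 \pages 4673--4686 \endref

\ref\no 9 \by F. R. Moulton \paper The straight line solutions of the problem of $n$ bodies \jour Ann. of Math. \vol 12 \yr 1910 \pages 1--17 \endref

\ref\no 10 \by G. E. Roberts \paper A continuum of relative equilibria in the five-body problem \jour Phys. D \vol 127 \yr 1999 \pages 141--145 \endref

\ref\no 11 \by S. Smale \paper Mathematical problems for the next century \jour Math. Intelligencer \vol 20 \yr 1998 \pages 7--15 \endref

\ref\no 12 \by T. S. Tomar \paper Finiteness of central configurations of six bodies in the plane for all positive masses \paperinfo arXiv:2612.44272 \endref

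\ref\no 13 \by A. Wintner \book The analytical foundations of celestial mechanics \publ Princeton University Press \yr 1941 \endref

\endRefs

\enddocument
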